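\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RCLS}{\mathcal{R}_{\mathrm{CLS}}}
\newcommand{\RS}{\mathcal{R}_{\mathrm{S}}}

\begin{document}
\title{Cooperative Multi-Sender Index Coding\\ by Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short deterministic proof that the Cooperative Composite Coding (CCC) region of Li, Ong, and Johnson is achievable in multi-sender index coding. Existing proofs analyze two layers of random binning. We observe that the two families of inequalities defining the region are both instances of Hall's marriage condition. Each receiver on its own can therefore be served by forwarding symbols, and the forwarding patterns of all receivers can be merged into one code, one coefficient at a time. The argument uses no entropy and no error estimate, and the resulting codes are linear and have zero error. We also verify by hand that CCC can strictly outperform partitioned Distributed Composite Coding.
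\end{abstract}

\begin{IEEEkeywords}
Composite coding, Hall's theorem, index coding, linear codes, zero-error coding.
\end{IEEEkeywords}

\section{Introduction}
Index coding asks how efficiently messages can be broadcast to receivers that already hold some of them~\cite{birk,baryossef}. In the multi-sender version, the messages are stored at several senders, and each sender has its own broadcast link. This paper concerns the proof of a basic inner bound for that problem.

\subsection{Background and Related Works}
For a single sender, Arbabjolfaei \textit{et al.}~\cite{arbab} introduced \textit{composite coding}. Subsets of the messages are randomly binned into composite indices, which are then encoded for transmission. A receiver undoes the two layers in reverse order. Wan \textit{et al.}~\cite{wan} recovered this bound from a more general random-coding theorem by taking its auxiliary functions to be linear.

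Ong \textit{et al.}~\cite{ong} initiated the study of multiple senders, and Sadeghi \textit{et al.}~\cite{sadeghi} adapted composite coding to this setting as partitioned \textit{Distributed Composite Coding} (DCC). Li, Ong, and Johnson~\cite{li} then let senders share composite indices and divide their links among overlapping groups. Their main theorem~\cite[Prop.~3]{li} states that the resulting \textit{Cooperative Composite Coding} (CCC) region is achievable. Their proof invokes the Slepian--Wolf--Cover theorem for networks of channels~\cite{sw,cover,han} for one layer and the simultaneous-decoding analysis of~\cite{arbab} for the other.

Liu \textit{et al.}~\cite{liu} later extended the scheme and analyzed its two random layers directly, by union bounds over error patterns. Theirs is the simplest earlier proof known to us. Both proofs yield nonlinear codes with vanishing error probability.

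The tools used here come from a different line of work. The link between matchings and nonzero determinants is classical; see Edmonds~\cite{edmonds}. Koetter and M\'edard~\cite{km} built multicast network codes by keeping one determinant per receiver nonzero. Harvey \textit{et al.}~\cite{hkm} did so deterministically, by simultaneous matrix completion over a field with more elements than there are receivers. In single-sender index coding, Sharififar \textit{et al.}~\cite{umcd} used matchings to test decodability in a different, scalar linear scheme.

\subsection{Our Contributions}
We prove the CCC theorem in full by applying one elementary lemma twice. The lemma is a special case of simultaneous matrix completion~\cite{hkm}, and we prove it from scratch. The rate region, the two-layer encoder and the order of decoding are taken from~\cite{arbab,li}. Our contribution is to read both families of CCC constraints as matching conditions, which makes the random-coding analysis unnecessary. The proof also gives a stronger conclusion: the whole region is achieved by linear codes with zero error.

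To cover the companion result~\cite[Prop.~4]{li} as well, we show that the CCC region contains the partitioned DCC region and can be strictly larger. This needs no Fourier--Motzkin elimination.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:prelim} recalls the two regions and Hall's theorem. Section~\ref{sec:main} contains the results and the main proof. Section~\ref{sec:disc} compares it with earlier proofs, and Section~\ref{sec:concl} concludes.

\textit{Notation}: We write $[1:N]=\{1,\dots,N\}$. For a vector $(a_u)$ and a set $X$ of indices, $a(X)=\sum_{u\in X}a_u$. In a graph, $\Gamma(X)$ is the set of vertices adjacent to some vertex of $X$.

\section{Problem Setup and Definitions}\label{sec:model}
An instance consists of:
\begin{itemize}
\item $N$ independent messages $M_1,\dots,M_N$;
\item $K$ senders, where sender $k$ stores the messages indexed by a nonempty set $\cS_k\subseteq[1:N]$, and $\bigcup_k\cS_k=[1:N]$;
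\item $N$ receivers, where receiver $j$ wants $M_j$ and knows the messages indexed by $\cA_j\subseteq[1:N]\setminus\{j\}$;
\item for each sender $k$, a noiseless link of capacity $C_k>0$ that every receiver hears.
\end{itemize}

\begin{definition}[Multi-Sender Index Code]
In a code of block length $n$ and rates $(R_1,\dots,R_N)$, message $M_j$ is a uniform string of $\lceil nR_j\rceil$ bits. Sender $k$ broadcasts $\lfloor nC_k\rfloor$ bits computed from the messages it stores. Receiver $j$ estimates $M_j$ from all the broadcasts and the messages it knows.
\end{definition}

A rate tuple is \textit{achievable} if it admits codes for which the probability that some receiver errs tends to zero as $n\to\infty$. The closure of the set of such tuples is the capacity region.

\section{Preliminaries}\label{sec:prelim}
We first restate the region of~\cite[Prop.~3]{li}. A \textit{group} is a nonempty set $P$ of senders. For any set $P$ of senders, let
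\[
\cS_P=\bigcup_{k\in P}\cS_k,\qquad
\cI_P=\bigcup_{k\in P}\{J:\emptyset\ne J\subseteq\cS_k\}.
\]
A \textit{decoding choice} for a group $P$ assigns to each $j\in\cS_P$ a set $\cD_j$ with $j\in\cD_j\subseteq\cS_P\setminus\cA_j$.

Consider nonnegative message rates $(\rho_i)_{i\in\cS_P}$, composite rates $(\gamma_J)_{J\in\cI_P}$ and link shares $(\kappa_k)_{k\in P}$. The CCC constraints require, for every $j\in\cS_P$,
\begin{align}
\rho(T)&<\sum_{\substack{J\in\cI_P:\ J\subseteq\cD_j\cup\cA_j,\\ J\cap T\ne\emptyset}}\gamma_J,
&&\emptyset\ne T\subseteq\cD_j,\tag{a}\label{eq:a}\\
\kappa(Q)&>\sum_{\substack{J\in\cI_P\setminus\cI_{P\setminus Q}:\\ J\not\subseteq\cA_j}}\gamma_J,
&&\emptyset\ne Q\subseteq P.\tag{b}\label{eq:b}
\end{align}
The condition $J\in\cI_P\setminus\cI_{P\setminus Q}$ says that every sender of the group that stores $J$ lies in $Q$. We have made explicit two conventions of~\cite{li}: $T$ and $Q$ are nonempty, and only sets stored by a sender carry a composite rate. Let $\cR(P,\kappa)$ be the set of all $\rho$ that satisfy \eqref{eq:a} and \eqref{eq:b} for some decoding choice and some $\gamma$.

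\begin{definition}[CCC Region~\cite{li}]
Choose a family $\Pi$ of groups covering $[1:K]$. Choose shares $C_{k,P}>0$, for $k\in P\in\Pi$, with $\sum_{P\ni k}C_{k,P}\le C_k$. For each $P\in\Pi$, choose $(R_{j,P})_{j\in\cS_P}\in\cR\bigl(P,(C_{k,P})_{k\in P}\bigr)$, and set
\[
R_j=\sum_{P\in\Pi:\ j\in\cS_P}R_{j,P},\qquad j\in[1:N].
\]
The region $\RCLS$ is the convex hull of all tuples so obtained.
\end{definition}

The partitioned DCC region $\RS$ of~\cite{sadeghi}, as stated in~\cite[Sec.~III]{li}, is defined in the same way with two changes. First, $\Pi$ is a partition and $C_{k,P}=C_k$. Second, each $\gamma_J$ is a sum of nonnegative terms $\gamma_J^{(k)}$, one for each $k\in P$ with $J\subseteq\cS_k$, and \eqref{eq:b} is replaced by
\begin{equation}
\sum_{J\subseteq\cS_k:\ J\not\subseteq\cA_j}\gamma_J^{(k)}<C_k,
\qquad j\in\cS_P,\ k\in P.\tag{b$'$}\label{eq:bp}
\end{equation}

Beyond elementary algebra, we need only the following classical fact. Its short proof is recalled in Appendix~\ref{app:hall}.

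\begin{proposition}[Hall~\cite{hall}]\label{prop:hall}
Consider a finite bipartite graph with vertex classes $U$ and $V$. If $|X|\le|\Gamma(X)|$ for all $X\subseteq U$, then some matching covers $U$.
\end{proposition}

\section{Main Results}\label{sec:main}
Subsection~\ref{sec:scheme} proves the inner bound. Subsection~\ref{sec:benefit} illustrates the construction and separates CCC from DCC.

\subsection{General Achievable Scheme and Inner Bound}\label{sec:scheme}
\begin{proposition}[CCC Rate Region]\label{prop:main}
Every tuple in $\RCLS$ is achievable. Moreover, for every sufficiently large $n$, it admits a code with binary linear encoders and zero error.
\end{proposition}

Each layer of the code is supplied by the following lemma.

\begin{lemma}\label{lem:merge}
Let $\F$ be a field with more than $N$ elements. Consider a finite bipartite graph with classes $U$ and $V$, whose vertices have nonnegative integer sizes $(a_u)_{u\in U}$ and $(b_v)_{v\in V}$. Suppose that at most $N$ pairs of subsets $U_j\subseteq U$, $V_j\subseteq V$ are given, each satisfying
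\begin{equation}\label{eq:hall}
a(X)\le b\bigl(\Gamma(X)\cap V_j\bigr)\quad\text{for all nonempty }X\subseteq U_j.
\end{equation}
Then there are matrices $B_{v,u}\in\F^{b_v\times a_u}$, zero unless $u$ and $v$ are adjacent, such that for every $j$ the block matrix $(B_{v,u})_{v\in V_j,\,u\in U_j}$ has linearly independent columns.
\end{lemma}

\begin{IEEEproof}
Replace each vertex by as many copies as its size, with copies adjacent when their originals are. A set of copies whose originals form $X\subseteq U_j$ has at most $a(X)$ elements, and it has $b(\Gamma(X)\cap V_j)$ neighbors among the copies of $V_j$. So \eqref{eq:hall} is preserved, and we may assume that all sizes are $1$.

By Hall's theorem, $U_j$ can be matched into $V_j$. Let $B^{(j)}$ be the $V\times U$ matrix with ones on the edges of this matching and zeros elsewhere. Let $\delta_j$ denote the minor of $B^{(j)}$ on the columns $U_j$ and the rows matched to them. Initially $\delta_j=\pm1$.

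We now make the matrices $B^{(j)}$ equal while keeping every $\delta_j$ nonzero. Take an edge $(v,u)$. As a function of the $(v,u)$ entry of $B^{(j)}$, the minor $\delta_j$ is affine and not identically zero, so it vanishes for at most one value. Since $|\F|>N$, some value keeps all the $\delta_j$ nonzero. Write this value at position $(v,u)$ of every $B^{(j)}$. Once every edge has been treated, the matrices coincide, and their common value is the required $B$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:main}]
Let $\F$ be a field with $2^\ell>N$ elements, and identify its elements linearly with strings of $\ell$ bits.

\textit{One group.} Fix a group $P$ and a decoding choice. Suppose that nonnegative integer vectors $(r,g,c)$, in place of $(\rho,\gamma,\kappa)$, satisfy \eqref{eq:a} and \eqref{eq:b}, possibly with equality. We construct a linear code that delivers $x_j\in\F^{r_j}$ to each receiver $j\in\cS_P$, with sender $k\in P$ broadcasting $c_k$ symbols of $\F$.

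Apply Lemma~\ref{lem:merge} to $U=\cS_P$ and $V=\cI_P$, with sizes $r$ and $g$. Join $i$ to $J$ when $i\in J$, and take
\[
U_j=\cD_j,\qquad V_j=\{J\in\cI_P:J\subseteq\cD_j\cup\cA_j\}.
\]
Here \eqref{eq:hall} is exactly \eqref{eq:a}. Call the resulting matrices $G_{J,i}$.

Apply the lemma again to $U=\cI_P$ and $V=P$, with sizes $g$ and $c$. Join $J$ to $k$ when $J\subseteq\cS_k$, and take
\[
U_j=\{J\in\cI_P:J\not\subseteq\cA_j\},\qquad V_j=P.
\]
For nonempty $X\subseteq U_j$, put $Q=\Gamma(X)$. Every $J\in X$ then occurs in the sum in \eqref{eq:b}, so $g(X)\le c(Q)$, which is \eqref{eq:hall}. Call the resulting matrices $H_{k,J}$.

Sender $k$ broadcasts
\begin{equation}\label{eq:code}
L_k=\sum_{\emptyset\ne J\subseteq\cS_k}H_{k,J}W_J,
\quad\text{where}\quad W_J=\sum_{i\in J}G_{J,i}\,x_i .
\end{equation}
Receiver $j$ computes the $W_J$ with $J\subseteq\cA_j$ and removes their contribution from the $L_k$. By the choice of $H$, what remains determines all the other $W_J$. It then removes the known $x_i$ from the $W_J$ with $J\subseteq\cD_j\cup\cA_j$. By the choice of $G$, what remains determines $(x_i)_{i\in\cD_j}$, and in particular $x_j$.

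\textit{All groups.} Write a given tuple in $\RCLS$ as a finite convex combination with positive weights. Constraints \eqref{eq:a} and \eqref{eq:b} are homogeneous, so each weight can be absorbed into the corresponding rates and shares. This gives a finite list of groups, indexed by $t$ and possibly repeated. Each has a decoding choice and vectors $(\rho^t,\gamma^t,\kappa^t)$ satisfying \eqref{eq:a} and \eqref{eq:b}, and
\[
\sum_t\rho_i^t=R_i,\qquad \sum_t\kappa_k^t\le C_k,
\]
where entries outside a group are read as zero. Round entrywise:
\[
r^t=\lceil n\rho^t/\ell\rceil,\quad
g^t=\lceil n\gamma^t/\ell\rceil,\quad
c^t=\lfloor n\kappa^t/\ell\rfloor .
\]
The constraints are strict and finite in number, so these integer vectors satisfy them for all large $n$.

Run the codes \eqref{eq:code} for all $t$ side by side. Together they carry $\ell\sum_t r_i^t\ge\lceil nR_i\rceil$ bits for receiver $i$, so $M_i$ can be padded with zeros and divided among them. Sender $k$ uses $\ell\sum_t c_k^t\le\lfloor nC_k\rfloor$ bits. Every receiver recovers every part of its message without error.
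\end{IEEEproof}

\begin{remark}
The initial matrix $B^{(j)}$ in the lemma only copies symbols. Thus \eqref{eq:a} and \eqref{eq:b} say that receiver $j$, if it were alone, could be served by forwarding in both layers. Coding is needed only to reconcile the receivers. Large block lengths are needed only for rounding: integer solutions, even those on the boundary, are realized exactly.
\end{remark}

The comparison with partitioned DCC is the following statement.

\begin{proposition}[{\cite[Prop.~4]{li}}]\label{prop:compare}
For every instance, $\RS\subseteq\RCLS$. For some instances the inclusion is strict, even after taking closures.
\end{proposition}

\begin{IEEEproof}
As in~\cite{li}, sum \eqref{eq:bp} over $k\in Q$. A set $J$ occurring in \eqref{eq:b} is stored, within $P$, only by senders in $Q$. All the terms $\gamma_J^{(k)}$ of its rate therefore occur in this sum, and \eqref{eq:b} follows. Example~\ref{ex:two} gives strictness.
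\end{IEEEproof}

\subsection{The Benefit of Cooperative Compression}\label{sec:benefit}
\begin{example}[{\cite[Example~1]{li}}]\label{ex:two}
Take
\begin{itemize}
\item two senders with $\cS_1=\{1,2,3\}$, $\cS_2=\{2,3,4\}$ and $C_1=C_2=1$;
\item four receivers with $\cA_1=\{4\}$, $\cA_2=\{1,3\}$, $\cA_3=\{1,2\}$ and $\cA_4=\{2,3\}$.
\end{itemize}
\end{example}

Use one group and $\cD_j=\{j\}$. Given $0\le R<1$, give the sets $\{1\}$, $\{2,3\}$ and $\{4\}$ a common composite rate $\theta\in(R,1)$, and give all other sets rate zero. With all message rates equal to $R$, constraint \eqref{eq:a} reads $R<\theta$. Each sender is the sole holder of just one of the three sets, and each receiver knows one of them. So \eqref{eq:b} reduces to $\theta<1$ and $2\theta<2$, and $(R,R,R,R)\in\RCLS$.

On the other hand, Appendix~\ref{app:dcc} shows that every point of $\RS$ satisfies
\begin{equation}\label{eq:sep}
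2R_1+R_2+R_3+R_4<4 .
\end{equation}
Hence $(R,R,R,R)$ lies outside the closure of $\RS$ when $4/5<R<1$.

To see the construction at work, take one symbol for each message, each of the three sets, and each link. In the second layer, receiver~1 would like the links to forward $(W_{\{1\}},W_{\{2,3\}})$. Receivers~2 and~3 would like $(W_{\{2,3\}},W_{\{4\}})$, and receiver~4 would like $(W_{\{1\}},W_{\{4\}})$. These patterns merge into
\[
H=\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix},
\]
in which any two columns are independent. With $W_J=\sum_{i\in J}x_i$, the broadcasts are $x_1+x_2+x_3$ and $x_2+x_3+x_4$. This is the linear code given for this instance in~\cite[Sec.~IV-B]{li}.

\section{Comparisons and Discussions}\label{sec:disc}
The proof in~\cite{li} treats the two layers by two different coding theorems, and it evaluates conditional entropies of the composite indices in order to apply one of them. The proof in~\cite{liu} avoids those theorems. It sets up two ensembles of random maps, classifies the errors of each decoding step, counts the competing tuples in each class, and bounds their collision probabilities. In the proof above, Lemma~\ref{lem:merge} replaces all of this for both layers. What is left is to name two bipartite graphs and to round.

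The argument also proves~\cite[Thm.~1]{liu}, in which receiver $j$ listens only to its own set $P_j$ of senders and decodes a set $\Delta_j\subseteq\cS_{P_j}\setminus\cA_j$. Receivers with $j\notin\Delta_j$ have rate zero there and can be ignored. Put all senders in one group, and in the two applications of the lemma take
\begin{align*}
U_j&=\Delta_j, & V_j&=\{J\in\cI_{P_j}:J\subseteq\Delta_j\cup\cA_j\},\\
U_j&=\{J\in\cI_{P_j}:J\not\subseteq\cA_j\}, & V_j&=P_j .
\end{align*}
After rounding, the two families of inequalities in that theorem become the two instances of \eqref{eq:hall}. Decoding is unchanged, because the broadcasts from $P_j$ involve only the $W_J$ with $J\in\cI_{P_j}$.

Finally, the zero-error conclusion is not a formality. Liu \textit{et al.}~\cite[Sec.~II]{liu} noted that the equality of the zero-error and vanishing-error capacity regions, known for one sender, had not been established for several. Proposition~\ref{prop:main} gives this equality, with linear codes, for every instance whose capacity region is the closure of $\RCLS$.

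\section{Conclusions}\label{sec:concl}
We have shown that the CCC inner bound follows from Hall's theorem and the fact that a determinant is affine in each entry. The proof is deterministic, treats both layers alike, and produces zero-error linear codes. It also marks a limit of the method: CCC cannot reach any rate tuple that linear codes cannot.

\appendices
\section{Proof of Proposition~\ref{prop:hall}}\label{app:hall}
We follow Halmos and Vaughan~\cite{hv} and induct on $|U|$, the empty case being trivial. Suppose that some nonempty proper subset $X$ of $U$ has $|\Gamma(X)|=|X|$. By induction, $X$ can be matched into $\Gamma(X)$. Every $Y\subseteq U\setminus X$ satisfies
\[
|\Gamma(Y)\setminus\Gamma(X)|=|\Gamma(X\cup Y)|-|X|\ge|Y|,
\]
so by induction $U\setminus X$ can be matched outside $\Gamma(X)$. If there is no such $X$, every nonempty proper subset of $U$ has a neighbor to spare. Match any vertex of $U$ to one of its neighbors, delete both, and apply induction.

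\section{The DCC Bound for Example~\ref{ex:two}}\label{app:dcc}
Inequality \eqref{eq:sep} appears in the region computed in~\cite[Sec.~IV-B]{li}. We prove it directly. Since it is linear, we may ignore the convex hull.

Within a group $P$, let $\gamma[T]$ be the sum of the $\gamma_J$ with $J\cap T\ne\emptyset$. If $j\in T\subseteq\cS_P\setminus\cA_j$ and $|T\setminus\cD_j|\le1$, then
\begin{equation}\label{eq:star}
\rho(T)<\gamma[T].
\end{equation}
For $T\subseteq\cD_j$ this is immediate from \eqref{eq:a}. If $T\setminus\cD_j=\{i\}$, add \eqref{eq:a} for receiver $j$ and the set $T\setminus\{i\}$ to \eqref{eq:a} for receiver $i$ and the set $\{i\}$. The first sum uses only sets avoiding $i$ and the second only sets containing $i$, so no term is repeated.

There are three cases.
\begin{enumerate}
\item \textit{The senders form separate groups.} Let $i\in\{2,3\}$. Apply \eqref{eq:star} and \eqref{eq:bp} in group $\{1\}$ with $j=1$ and $T=\{1,i\}$, and in group $\{2\}$ with $j=i$ and $T=\{i,4\}$. Adding the results gives $R_1+R_i+R_4<2$.

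\item \textit{They form one group and $\cD_1=\{1\}$.} No sender stores $\{1,4\}$, so \eqref{eq:a} gives $R_1<\gamma_{\{1\}}$. For $i\in\{2,3\}$, apply \eqref{eq:star} with $j=i$ and $T=\{i,4\}$ to obtain
\[
R_1+R_i+R_4<\gamma_{\{1\}}+\gamma[\{i,4\}].
\]
The right side is a sum of distinct terms $\gamma_J^{(k)}$. Those with $k=1$ total less than $1$ by \eqref{eq:bp} for $j=1$. Those with $k=2$ total less than $1$ by \eqref{eq:bp} for $j=i$. Again $R_1+R_i+R_4<2$.

\item \textit{They form one group and $\cD_1\ne\{1\}$.} Now \eqref{eq:star} applies with $j=1$ and $T=\{1,2,3\}$, and \eqref{eq:bp} for $j=1$ gives $R_1+R_2+R_3<2$. Messages $1$ and $4$ are each stored by one sender only, so \eqref{eq:star} and \eqref{eq:bp} also give $R_1<1$ and $R_4<1$.
\end{enumerate}
In the first two cases, add the bounds for $i=2$ and $i=3$ and use $R_4\ge0$. In the third, add the three bounds. Each case yields \eqref{eq:sep}.

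\end{document}
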